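\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\numberwithin{equation}{section}

\newcommand\NN{\mathbb N}
\newcommand\ZZ{\mathbb Z}
\newcommand\QQ{\mathbb Q}
\newcommand\kk{\Bbbk}
\renewcommand\aa{\mathbf a}
\newcommand\bb{\mathbf b}
\newcommand\ii{\mathbf i}

\begin{document}

\title{On factorization invariants and Hilbert's tenth problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a finitely generated commutative semigroup, maximum factorization length, the delta set and the catenary degree are governed by Hilbert functions, so their values on the powers of an element are eventually quasilinear or periodic. We examine whether this persists in finitely generated domains. For the invariants defined by lengths, it does in all orders of global fields and all seminormal finitely generated rings. In general it fails completely: every recursively enumerable set of integers is recorded by each of the three invariants on the powers of one element in the coordinate ring of an affine surface over $\QQ$. We also construct a rational affine curve over $\QQ$, with one singular point, for which no algorithm decides whether a regular function is irreducible. Along the way, we solve two problems of O'Neill by realizing $\omega$-primality, the tame degree and three variants of the catenary degree as Hilbert functions.
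\end{abstract}
\maketitle

\section{Introduction}\label{s:intro}

Every nonzero nonunit of a Noetherian domain is a product of irreducible elements, usually in more than one way. \emph{Factorization invariants} record how these products differ. The \emph{length set} $\mathsf L(a)$ lists the possible numbers of factors of $a$, the \emph{delta set} $\Delta(a)$ lists the gaps between those numbers, and the \emph{catenary degree} $\mathsf c(a)$ measures how many factors must be exchanged at once to pass between factorizations. These notions depend only on the multiplicative semigroup. We refer to \cite{nonuniq,survey} for the general theory.

In finitely generated semigroups, such invariants eventually settle into a regular pattern. For numerical semigroups, this was shown for the delta set in \cite{deltaperiodic}, for the catenary degree in \cite{catenaryperiodic}, and for $\omega$-primality in \cite{omegaquasi}. O'Neill \cite{oneill} traced all three results to Hilbert functions, extended them to finitely generated semigroups, and derived an algorithm for the delta set. In a Krull domain, the divisors of the powers of an element form a finitely generated semigroup modulo units, so these theorems describe the sequences $\Delta(a^n)$, $\mathsf c(a^n)$ and $\mathsf M(a^n) = \max \mathsf L(a^n)$ in every normal Noetherian domain. Without normality, that semigroup need not be finitely generated. The growth of lengths of powers in such rings has been studied since \cite{andersonpruis,asymptotic}, and structure theorems for factorizations of powers are known for orders and related monoids \cite{powers}. These results do not give eventual periodicity.

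This paper has two aims: (i) to carry eventual periodicity over to large classes of nonnormal domains, and (ii) to show that no theorem of this kind holds for finitely generated domains in general. For (i), we prove that the invariants defined by lengths are Hilbert functions in orders of global fields and in seminormal finitely generated rings (Theorem~\ref{t:tame}). The same method solves both problems left open in \cite{oneill} (Theorem~\ref{t:problems}). Our main results concern (ii). Let $E \subset \NN$ be any recursively enumerable set, with indicator function $\chi_E$. We find two-dimensional affine $\QQ$-domains, containing elements $a$ and $b$ respectively, such that for all $n \ge 2$,
\[
\mathsf M(a^n) = 4n - 3 + \chi_E(n), \quad
\mathsf c(a^n) = 3 + \chi_E(n), \quad
\Delta(b^n) = \begin{cases} \{1\} & n \in E \\ \{1,2\} & n \notin E \end{cases}
\]
(Theorems~\ref{t:delta} and~\ref{t:catenary}). Dimension one already suffices for $\mathsf M(a^n)$ not to be eventually quasilinear, and for irreducibility to be undecidable (Corollary~\ref{c:curve}).

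Computable factorial domains with undecidable irreducibility have long been known \cite{frohlich,mileti}, but those rings are not finitely generated, and we know of no earlier finitely generated example. Our examples rest on a realization theorem (Theorem~\ref{t:realize}), which places semigroups cut out by arbitrary polynomial equations inside affine domains. The underlying observation is that the Taylor coefficients of a product of powers are polynomials in the exponents. Dong \cite{dong} used this observation to prove the undecidability of linear equations with monomial constraints. Our positive results use the rational sets of Eilenberg and Sch\"utzenberger \cite{rational}, or equivalently Presburger arithmetic, which Bogart, Goodrick and Woods \cite{bgw} applied to parametrized families of numerical semigroups.

Section~\ref{s:rational} fixes notation and relates rational sets to Hilbert functions, and Section~\ref{s:tame} contains the positive results. Section~\ref{s:realize} proves the realization theorem. We then treat irreducibility and maximum length (Section~\ref{s:curve}), the delta set (Section~\ref{s:delta}), and the catenary degree (Section~\ref{s:catenary}).

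\section{Hilbert functions and rational sets}\label{s:rational}

This section collects the definitions we need, along with a criterion for a function to be a Hilbert function (Proposition~\ref{p:hilbert}).

\begin{conv}\label{con:names}
We write $\NN = \{0,1,2,\ldots\}$ and $A = \NN^d \oplus T$, where $T$ is a finite abelian group. Semigroups are commutative and cancellative, and have an identity but no other invertible element. Factorization in a domain $R$ means factorization in $(R \setminus \{0\})/R^\times$. A subsemigroup is \emph{divisor-closed} if it contains every divisor of each of its elements. Such a subsemigroup contains all factorizations of its elements.
\end{conv}

\begin{defn}\label{d:invariants}
A \emph{factorization} of an element $\alpha$ of a semigroup is a multiset $\aa$ of irreducible elements (\emph{atoms}) with sum $\alpha$, and its \emph{length} $|\aa|$ is its cardinality. The set of lengths is $\mathsf L(\alpha)$, with maximum $\mathsf M(\alpha)$ and minimum $\mathsf m(\alpha)$. The set of differences between successive lengths is $\Delta(\alpha)$.

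The \emph{distance} between two factorizations of $\alpha$ is the larger of the two lengths that remain after their common atoms are cancelled. An \emph{$N$-chain} is a sequence of factorizations of $\alpha$ in which successive terms have distance at most $N$. The \emph{catenary degree} $\mathsf c(\alpha)$ is the least $N$ such that any two factorizations of $\alpha$ are joined by an $N$-chain.
\end{defn}

\begin{defn}\label{d:hilbert}
We call $f: A \to \NN$ a \emph{Hilbert function} if $f(\alpha) = \dim_\kk M_\alpha$ for a finitely generated $A$-graded module $M$ over a polynomial ring over a field $\kk$, whose finitely many variables have degrees in $A \setminus T$.
\end{defn}

Hilbert functions are eventually quasipolynomial \cite[Theorems~2.4 and~2.12]{oneill}. When $A = \NN$, this means that for large $n$ the value $f(n)$ is a polynomial in $n$ with periodic coefficients.

\begin{defn}\label{d:rational}
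A subset of a finitely generated commutative monoid is \emph{rational} if it is a finite union of sets of the form $\beta + \NN\pi_1 + \cdots + \NN\pi_k$. A set of this form is \emph{simple} if each of its elements has only one such expression.
\end{defn}

\begin{thm}[\cite{rational}]\label{t:rational}
The following hold in finitely generated commutative monoids.
\begin{enumerate}[(a)]
\item Rational sets are closed under Boolean operations, Cartesian products, sums, images and preimages under homomorphisms, and passage to the generated submonoid.
\item Every congruence on a monoid $Q$ is a rational subset of $Q \times Q$.
\item Every rational set is a finite disjoint union of simple sets.
\end{enumerate}
\end{thm}

By part (a), any set defined from rational sets and homomorphisms by a first-order formula is rational. The next statement is a module-theoretic form of the quasipolynomiality of Presburger counting functions \cite{woods}.

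\begin{prop}\label{p:hilbert}
If $X \subset A \times \NN$ is rational and has finite fibers over $A$, then $\alpha \mapsto |\{i : (\alpha,i) \in X\}|$ is a Hilbert function. In particular, every $f: A \to \NN$ with rational graph is a Hilbert function.
\end{prop}

\begin{proof}
Write $\deg$ for the projection to $A$, and partition $X$ into simple sets. Consider one of them, say $\beta + \NN\pi_1 + \cdots + \NN\pi_k$. No $\deg \pi_i$ lies in $T$, as otherwise infinitely many of its elements would have degree $\deg \beta$. Its elements are therefore counted, degree by degree, by the monomials of $\kk[y_1, \ldots, y_k](-\deg\beta)$, where $\deg y_i = \deg \pi_i$. Use disjoint sets of variables for the different simple sets, and take the direct sum of these modules over the polynomial ring in all of the variables. This proves the first claim. For the second, take $X = \{(\alpha,i) : i < f(\alpha)\}$.
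\end{proof}

\section{Eventually quasipolynomial behavior}\label{s:tame}

We first complete the list of invariants treated in \cite{oneill} for finitely generated semigroups (Theorem~\ref{t:problems}). We then pass to domains, where the relevant semigroups may have infinitely many atoms (Theorem~\ref{t:tame}).

\begin{defn}[see \cite{nonuniq,halffactorial}]\label{d:variants}
Suppose $\Gamma \subset A$ has atoms $\alpha_1, \ldots, \alpha_r$. Identify factorizations with elements of $\NN^r$, and let $\pi: \NN^r \to \Gamma$ send $\aa$ to $\sum a_i\alpha_i$. For $\alpha \in \Gamma$, each invariant below is the least $N \in \NN$ with the stated property.
\begin{enumerate}[(a)]
\item $\omega(\alpha)$: whenever $\pi(\aa) \in \alpha + \Gamma$, some $\bb \le \aa$ has $|\bb| \le N$ and $\pi(\bb) \in \alpha + \Gamma$.
\item The \emph{tame degree} $\mathsf t(\alpha)$: whenever $\pi(\aa) = \alpha \in \alpha_i + \Gamma$, some factorization of $\alpha$ containing $\alpha_i$ has distance at most $N$ from $\aa$.
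\item The \emph{equal catenary degree} $\mathsf c_{\mathrm{eq}}(\alpha)$: any two factorizations of $\alpha$ of equal length are joined by an $N$-chain of constant length.
\item The \emph{homogeneous catenary degree} $\mathsf c_{\mathrm{hom}}(\alpha)$: any two factorizations $\aa, \bb$ of $\alpha$ are joined by an $N$-chain whose lengths are at most $\max(|\aa|,|\bb|)$.
\item The \emph{monotone catenary degree} $\mathsf c_{\mathrm{mon}}(\alpha)$: any two factorizations of $\alpha$ are joined by an $N$-chain whose lengths are monotone.
\end{enumerate}
\end{defn}

Theorem~\ref{t:problems} answers Problems~5.14 and~6.8 of \cite{oneill}.

\begin{thm}\label{t:problems}
For any finitely generated semigroup $\Gamma \subset A$, each of $\omega$, $\mathsf t$, $\mathsf c$, $\mathsf c_{\mathrm{eq}}$, $\mathsf c_{\mathrm{hom}}$ and $\mathsf c_{\mathrm{mon}}$, extended by zero to $A$, is a Hilbert function.
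\end{thm}

\begin{proof}
By Proposition~\ref{p:hilbert}, it suffices to show that each graph is rational. Length and distance have rational graphs, so the definitions of $\omega$ and $\mathsf t$ are first-order. Both functions are finite: $\omega$ by Dickson's lemma, and $\mathsf t$ because each element has finitely many factorizations.

For fixed $N$, being joined by an $N$-chain is a congruence on $\NN^r$, since distance is invariant under translation. By Theorem~\ref{t:rational}(b), the set $\{\alpha : \mathsf c(\alpha) \le N\}$ is rational. These congruences increase with $N$, and congruences on $\NN^r$ satisfy the ascending chain condition by the Hilbert basis theorem. Hence $\mathsf c$ is bounded, and its graph is rational. The same argument applies to $\mathsf c_{\mathrm{eq}}$, using chains of constant length. It also applies to $\mathsf c_{\mathrm{hom}}$, using the congruence on $\NN^r \times \NN$ that relates $(\aa,i)$ to $(\bb,j)$ when $|\aa| + i = |\bb| + j$ and some $N$-chain from $\aa$ to $\bb$ has all lengths at most this common value.

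Finally, $\mathsf c_{\mathrm{mon}}(\alpha) \le N$ holds if and only if $\mathsf c_{\mathrm{eq}}(\alpha) \le N$ and any two successive elements of $\mathsf L(\alpha)$ are the lengths of two factorizations at distance at most $N$. Indeed, a monotone chain between successive lengths changes length in a single step, and conversely such steps can be linked by chains of constant length. This condition on $(\alpha, N)$ is first-order.
\end{proof}

Recall that a domain $R$ is \emph{seminormal} if each element $h$ of its fraction field with $h^2, h^3 \in R$ lies in $R$.

\begin{thm}\label{t:tame}
Let $R$ be a Noetherian domain whose normalization $\overline R$ is a finite $R$-module, with conductor $\mathfrak f$. Fix nonzero $a_1, \ldots, a_d \in R$ with product $a$, and assume $G = R[1/a]^\times/R^\times$ is finitely generated. If $\overline R/\mathfrak f$ is finite or $R$ is seminormal, then
\[
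\{(n_1, \ldots, n_d, \ell) : \ell \in \mathsf L(a_1^{n_1} \cdots a_d^{n_d})\} \subset \NN^d \times \NN
\]
is rational. Consequently the maximum length, the minimum length, the number of lengths, and the number of successive differences of any given size are Hilbert functions of $(n_1, \ldots, n_d)$.
\end{thm}

\begin{proof}
The classes of the divisors of powers of $a$ form the divisor-closed semigroup $H = (R \cap R[1/a]^\times)/R^\times \subset G$. We first show that $H$ is rational. Let $v_1, \ldots, v_s$ be the valuations at the height one primes of $\overline R$ containing $a$. All other height one valuations vanish on $G$, so the classes in $G$ represented in $\overline R$ are those on which every $v_i$ is nonnegative. By Gordan's lemma, they form a finitely generated monoid $\overline H$.

If $\overline R/\mathfrak f$ is finite, then reduction is a homomorphism from $\overline H$ to the finite monoid of $R^\times$-orbits in $\overline R/\mathfrak f$. The set $H$ is the preimage of the set of orbits in $R/\mathfrak f$, so it is rational.

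Suppose instead that $R$ is seminormal. For $I \subset \{1, \ldots, s\}$, let $P_I \subset G$ be the rational set on which $v_i > 0$ for $i \in I$ and $v_i = 0$ for $i \notin I$. If $H \cap P_I$ is nonempty, let $G_I$ be the group it generates. It suffices to prove $H \cap P_I = G_I \cap P_I$. An element of the right side is represented by $h = b/c$, where $b, c \in R$ have classes in $P_I$. The $R$-module $\overline R \cap R[1/c]$ is finitely generated, so some power $c^m$ multiplies it into $R$. For all large $n$, the element $h^n/c^m$ has nonnegative valuations and so lies in this module. Thus $h^n \in R$ for all large $n$. Seminormality and descending induction on $n$ give $h \in R$.

In both cases, the set of atoms of $H$ is rational by Theorem~\ref{t:rational}(a). So is the submonoid of $G \times \NN$ generated by the pairs $(h,1)$ with $h$ an atom, and this submonoid is $\{(h,\ell) : \ell \in \mathsf L(h)\}$. Taking a preimage proves the first claim. Every nonidentity $h \in H$ has $\sum_i v_i(h) \ge 1$, so length sets are finite and nonempty. The remaining claims now follow from Proposition~\ref{p:hilbert}.
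\end{proof}

\begin{remark}\label{r:tame}
The normalization is finite and $G$ is finitely generated whenever $R$ is finitely generated over $\ZZ$, or over a field that is algebraically closed in the fraction field of $R$; see \cite{samuel}. In particular, Theorem~\ref{t:tame} applies to every order in a global field. In these rings $\mathsf M(a^n)$ and $\mathsf m(a^n)$ are eventually quasilinear, and each set $\{n : j \in \Delta(a^n)\}$ is eventually periodic.
\end{remark}

\section{Realizing semigroups in affine domains}\label{s:realize}

The main result of this section is Theorem~\ref{t:realize}. It shows that once the hypotheses of Theorem~\ref{t:tame} are dropped, the divisors of an element can be prescribed by arbitrary polynomial equations. We then choose the equations to be used in the rest of the paper (Lemma~\ref{l:sums}).

\begin{defn}\label{d:algebraic}
A set $Y \subset \ZZ^s$ is \emph{algebraic of degree at most $\delta$} if it is the set of common integer zeros of some polynomials over $\QQ$ of degree at most $\delta$. It is \emph{algebraic} if this holds for some $\delta$. Finite unions of algebraic sets are algebraic.
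\end{defn}

\begin{conv}\label{con:units}
Given $s, \delta \ge 1$, put
\[
w = (\delta+1)^{s+1}, \qquad c_i = (\delta+1)^s + (\delta+1)^{i-1}, \qquad u_i = 1 + 2x^{c_i} \quad (1 \le i \le s),
\]
and let $B = \QQ[x, u_1^{-1}, \ldots, u_s^{-1}]$. For $z \in \ZZ^s$, write $u^z = u_1^{z_1} \cdots u_s^{z_s}$. For $Y \subset \ZZ^s$, let
\[
V(Y) = x^wB + \operatorname{span}_\QQ\{u^z : z \in Y\} \subset B.
\]
Each polynomial $1 + 2x^c$ is irreducible over $\QQ$, by Eisenstein's criterion applied to its reciprocal. Hence every unit of $B$ is uniquely a nonzero constant times some $u^z$.
\end{conv}

\begin{lemma}\label{l:jets}
If $Y \subset \ZZ^s$ is algebraic of degree at most $\delta$, then $u^z \in V(Y)$ if and only if $z \in Y$.
\end{lemma}

\begin{proof}
For $\ii = (i_1, \ldots, i_s) \in \NN^s$, let
\[
c(\ii) = \sum_k i_kc_k = |\ii|(\delta+1)^s + \sum_k i_k(\delta+1)^{k-1}.
\]
If $|\ii| > \delta$, then $c(\ii) \ge w$. If $|\ii| \le \delta$, then $c(\ii)$ has digits $i_1, \ldots, i_s, |\ii|$ in base $\delta + 1$, so these values are distinct and less than $w$. In $B/x^wB = \QQ[x]/(x^w)$, the binomial series gives
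\[
u^z = \sum_{|\ii| \le \delta} 2^{|\ii|} \binom{z_1}{i_1} \cdots \binom{z_s}{i_s} x^{c(\ii)}.
\]
The products of binomial coefficients in this sum form a basis for the polynomials in $z$ of degree at most $\delta$. For each such polynomial $F$, there is therefore a linear functional $\varphi$ on $B$, vanishing on $x^wB$, with $\varphi(u^z) = F(z)$ for all $z \in \ZZ^s$. If $F$ vanishes on $Y$, then $\varphi$ vanishes on $V(Y)$. Thus $u^z \in V(Y)$ forces $z$ to satisfy every equation defining $Y$. The converse is clear.
\end{proof}

\begin{thm}\label{t:realize}
Let $\Gamma \subset \NN \times \ZZ^s$ be a semigroup whose slices $\Gamma_k = \{z : (k,z) \in \Gamma\}$ are algebraic, with $\Gamma_0 = \{0\}$ and $\Gamma_k = \ZZ^s$ for all large $k$. There is a two-dimensional affine $\QQ$-domain $R$, regular away from one maximal ideal, such that $\Gamma$ is isomorphic to a divisor-closed subsemigroup of $(R \setminus \{0\})/R^\times$.
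\end{thm}

\begin{proof}
Fix $k_0 \ge 1$ with $\Gamma_k = \ZZ^s$ for $k \ge k_0$, and fix $\delta$ such that each slice is algebraic of degree at most $\delta$. Define
\[
R = \bigoplus_{k < k_0} V(\Gamma_k)\,t^k \ \oplus\ t^{k_0}B[t] \ \subset\ B[t].
\]
Since $\Gamma_j + \Gamma_k \subset \Gamma_{j+k}$ and $x^wB$ is an ideal, we have $V(\Gamma_j)V(\Gamma_k) \subset V(\Gamma_{j+k})$. So $R$ is a $\QQ$-subalgebra. It contains the ideal $(x^w, t^{k_0})$ of $B[t]$, whose quotient is local and finite-dimensional. It follows that $B[t]$ is a finite $R$-module, and that $R$ is finitely generated by the Artin--Tate lemma. It also follows that $R$ has dimension two and agrees locally with $B[t]$ away from one maximal ideal.

In the factorial domain $B[t]$, every divisor of $t^ku^z$ is a constant multiple of some $t^{k'}u^{z'}$. By Lemma~\ref{l:jets}, such an element lies in $R$ exactly when $(k',z') \in \Gamma$. In particular $R^\times = \QQ^\times$, and $(k,z) \mapsto t^ku^z$ is the required embedding.
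\end{proof}

\begin{remark}\label{r:fields}
If the dimension is not a concern, $\QQ$ can be replaced by any field $\kk$ of characteristic zero. Take $B = \kk[u_1^{\pm1}, \ldots, u_s^{\pm1}]$ with independent variables $u_i$, replace $x^wB$ by $(u_1 - 1, \ldots, u_s - 1)^{\delta+1}$, and expand $u^z$ in powers of the $u_i - 1$. The same proofs then give a ring of dimension $s+1$.
\end{remark}

Our equations come from the negative solution to Hilbert's tenth problem.

\begin{thm}[Davis--Putnam--Robinson--Matiyasevich, see \cite{matiyasevich}]\label{t:dprm}
For each recursively enumerable $E \subset \NN$, there is a polynomial $P \in \ZZ[m, y_1, \ldots, y_p]$ such that $n \in \NN$ lies in $E$ if and only if $P(n,y) = 0$ for some $y \in \ZZ^p$.
\end{thm}

\begin{conv}\label{con:sets}
From now on, fix $E$ and $P$ as in Theorem~\ref{t:dprm}. Let $s = p + 3$, and write elements of $\ZZ^s$ as $z = (m, \mu, \nu, y)$ with $y \in \ZZ^p$. We also view $\mu$ and $\nu$ as functions of $z$. Put $g = (1,0,0,0)$ and $\zeta = (0,1,1,0)$, and define the algebraic sets
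\begin{align*}
Z &= \{(m,1,0,y) : P(m,y) = 0\} \cup \{(0,-1,0,y) : y \in \ZZ^p\} \cup \{\zeta\}, \\
Z' &= \{(m,2,0,y) : P(m,y) = 0\} \cup \{(0,-1,0,y) : y \in \ZZ^p\} \cup \{\zeta\} \\
&\qquad \cup \{(m,3,0,0) : m \in \ZZ\}.
\end{align*}
\end{conv}

\begin{lemma}\label{l:sums}
Fix $n \ge 1$.
\begin{enumerate}[(a)]
\item We have $ng \notin Z$, while $ng \in Z + Z$ if and only if $n \in E$. Moreover, $Z$ is disjoint from $Z + Z$.
\item The vector $ng$ is not a sum of at most two elements of $Z'$. It is a sum of three if and only if $n \in E$, and it is always a sum of four.
\end{enumerate}
\end{lemma}

\begin{proof}
The coordinate $\nu$ shows that $\zeta$ occurs in no such expression for $ng$. The values of $\mu$ on the summands must add up to zero. For one or two elements of $Z$, the only possibility is $1 - 1$. For one, two or three elements of $Z'$, the only possibility is $2 - 1 - 1$. In either case, the first summand comes from a solution of $P(n,y) = 0$, and the others can be chosen to cancel $y$. The pattern $3 - 1 - 1 - 1$ is always available in $Z'$. Lastly, $\mu$ is odd on $Z$ and even on $Z + Z$.
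\end{proof}

\section{Irreducibility and maximum length}\label{s:curve}

In this section we work in dimension one, where the comparison with orders is closest. The ring in Theorem~\ref{t:curve} has a factorial normalization, and the quotient of the normalization by the conductor is finite-dimensional over $\QQ$. Among the hypotheses of Theorem~\ref{t:tame}, it lacks only the finiteness of that quotient as a set, or seminormality in its place.

\begin{thm}\label{t:curve}
There exist an integer $e$ and a one-dimensional affine $\QQ$-domain $C \subset \QQ(t)$, with one singular point, together with a polynomial $u \in \QQ[t]$, such that the following hold.
\begin{enumerate}[(a)]
\item For $n \ge 1$, the polynomial $b_n = t^{2e+2}u^n$ is a nonunit of $C$, and it is reducible if and only if $n \in E$.
\item For $a = b_1$ and every positive $n \equiv 1 \pmod e$,
\[
\mathsf M(a^n) = \lfloor (2e+2)n/e \rfloor - 1 + \chi_E(n).
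\]
\end{enumerate}
\end{thm}

\begin{proof}
Choose $\delta$ so that $Z$ is algebraic of degree at most $\delta$. In the notation of Convention~\ref{con:units}, put $x = t^3$ and $e = 3w$. The polynomial in the statement is $u_1 = u^g$. Let $B' = B \oplus tB \oplus t^2B$. This is the localization of $\QQ[t]$ at the polynomials $1 + 2t^{3c_i}$, which are again irreducible. Define
\begin{align*}
C &= \QQ + \QQ t^e + t^{e+1}V(Z) + t^{2e}B' \\
&= \big(\QQ + \QQ x^w + x^{2w}B\big) \ \oplus\ t\,x^wV(Z) \ \oplus\ t^2x^{2w}B.
\end{align*}
Since $t^{2e}B' \subset C \subset \QQ + t^eB'$, the space $C$ is a subalgebra of finite codimension in $B'$. As in the proof of Theorem~\ref{t:realize}, it is finitely generated and agrees locally with $B'$ away from the point $t = 0$, where it is singular.

Every divisor in $B'$ of an element $t^ku^z$ is a constant multiple of another element of this form. We call $k$ its \emph{order}. Each $t^ku^z$ lies in one of the three summands of $B'$, so Lemma~\ref{l:jets}, applied to $\{0\}$ and to $Z$, gives the following.
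\begin{itemize}
\item If $k = 0$ or $k = e$, then $t^ku^z \in C$ if and only if $z = 0$.
\item If $k = e + 1$, then $t^ku^z \in C$ if and only if $z \in Z$.
\item If $0 < k < e$ or $k = e + 2$, then $t^ku^z \notin C$.
\item If $k \ge 2e$, then $t^ku^z \in C$.
\end{itemize}
In particular $C^\times = \QQ^\times$, and each nonunit of this form has order at least $e$.

If $b_n$ is a product of two nonunits, both factors must have order $e + 1$. Such a product exists precisely when $ng \in Z + Z$, so (a) follows from Lemma~\ref{l:sums}(a).

For (b), write $(2e+2)n = qe + 2$, so that $q = \lfloor (2e+2)n/e \rfloor \ge 2$. Comparing orders gives $\mathsf M(a^n) \le q$. The equality $a^n = (t^e)^{q-2}b_n$ gives $\mathsf M(a^n) \ge q - 1$, and gives $\mathsf M(a^n) = q$ if $b_n$ is reducible. Conversely, a factorization of length $q$ has two factors of order $e+1$ and $q - 2$ factors of order $e$, because order $e + 2$ does not occur. The factors of order $e$ are constant multiples of $t^e$, so $b_n$ is reducible. Now apply (a).
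\end{proof}

\begin{cor}\label{c:curve}
\leavevmode
\begin{enumerate}[(a)]
\item There is a one-dimensional affine $\QQ$-domain for which no algorithm decides whether a given element is irreducible.
\item There is a one-dimensional affine $\QQ$-domain with an element $a$ for which $\mathsf M(a^n)$ is not eventually quasipolynomial.
\end{enumerate}
\end{cor}

\begin{proof}
For (a), take $E$ recursively enumerable but not recursive. The element $b_n$ can be computed from $n$, either in $\QQ[t]$ or as a polynomial in fixed generators of $C$. For (b), take $E$ to be the set of primes. By Dirichlet's theorem, the primes congruent to $1$ modulo $e$ form an infinite set of density zero, so $\chi_E$ is not eventually periodic on that progression. A bounded quasipolynomial is periodic, so the claim follows from Theorem~\ref{t:curve}(b).
\end{proof}

\begin{remark}\label{r:optimal}
In any affine $\QQ$-domain, equality and invertibility can be tested with Gr\"obner bases, so the reducible elements can be enumerated. Hence, for any computable sequence $(b_n)$ in such a domain, the set of $n$ with $b_n$ reducible is recursively enumerable. Theorem~\ref{t:curve}(a) shows that nothing more can be said about this set, even for curves.
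\end{remark}

\section{The delta set}\label{s:delta}

The delta set and the catenary degree depend on all factorizations of an element, so we turn to the exact control given by Theorem~\ref{t:realize}. The semigroups of Definition~\ref{d:model} serve for both invariants. The main result of this section is Theorem~\ref{t:delta}, which determines the length set of every power of a single element.

\begin{defn}\label{d:model}
For $j \ge 2$ and $Y \in \{Z, Z'\}$, let $\Gamma(j,Y) \subset \NN \times \ZZ^s$ have slices
\[
\Gamma_k = \begin{cases} \{0\} & 0 \le k < j, \\ Y \cup \{0\} & j \le k < 2j, \\ \ZZ^s & k \ge 2j. \end{cases}
\]
This set is closed under addition and satisfies the hypotheses of Theorem~\ref{t:realize}. We call $k$ the \emph{level} of $(k,z)$.
\end{defn}

\begin{lemma}\label{l:atoms}
The atoms of $\Gamma(j,Y)$ are $\tau = (1,0)$, the \emph{small} atoms $(j,z)$ with $z \in Y$, and the \emph{large} atoms $(2j,z)$ with $z \ne 0$ not a sum of one or two elements of $Y$. Furthermore:
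\begin{enumerate}[(a)]
\item $(2j,z)$ is a large atom whenever $\nu(z) \notin \{0,1,2\}$;
\item for $\lambda \ge 2$, every element of level $2j\lambda$ is a sum of $\lambda$ large atoms.
\end{enumerate}
\end{lemma}

\begin{proof}
Subtracting $\tau$ from a nonzero element stays in the semigroup, unless the element is $(j,z)$ with $z \in Y$ or has level $2j$. The former elements are atoms, since all elements of lower level are multiples of $\tau$. An element $(2j,z)$ is reducible exactly when $z$ is a sum of two elements of $Y \cup \{0\}$. This proves the classification. Part (a) holds because $\nu$ takes only the values $0$ and $1$ on $Y$. For (b), choose $\lambda - 1$ summands of level $2j$ on which $\nu$ is very negative. Then $\nu$ is very positive on the last summand, and (a) applies to all of them.
\end{proof}

\begin{thm}\label{t:delta}
There is a two-dimensional affine $\QQ$-domain with an element $b$ such that, for all $n \ge 2$,
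\[
\mathsf L(b^n) = \begin{cases} \{n, n+1, \ldots, 6n-5\} & n \in E, \\ \{n, n+1, \ldots, 6n-5\} \setminus \{6n-6\} & n \notin E. \end{cases}
\]
In particular, $\Delta(b^n) = \{1\}$ if $n \in E$, and $\Delta(b^n) = \{1,2\}$ otherwise.
\end{thm}

\begin{proof}
By Theorem~\ref{t:realize}, it suffices to work in $\Gamma(3,Z')$ with the element $\beta = (6,g)$. A factorization of $n\beta$ with $\sigma$ small and $\lambda$ large atoms satisfies $3\sigma + 6\lambda \le 6n$. Its length is $6n - h$, where $h = 2\sigma + 5\lambda \le 5n$. We determine which values of $h$ occur.

Every pair $(\sigma,\lambda)$ with $\lambda \ge 1$ and $3\sigma + 6\lambda \le 6n$ occurs. Indeed, after removing $\sigma$ copies of $(3,\zeta)$ and $6n - 3\sigma - 6\lambda$ copies of $\tau$, we are left with $(6\lambda, ng - \sigma\zeta)$. This is a sum of $\lambda$ large atoms: use Lemma~\ref{l:atoms}(b) if $\lambda \ge 2$, Lemma~\ref{l:atoms}(a) if $\lambda = 1$ and $\sigma > 0$, and Lemma~\ref{l:sums}(b) if $\lambda = 1$ and $\sigma = 0$.

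Taking $\lambda = 1$ gives every odd $h$ with $5 \le h \le 4n$, and taking $\lambda = 2$ gives every even $h$ with $10 \le h \le 4n$. Each $h$ with $4n < h \le 5n$ arises from $\lambda = h - 4n$ and $\sigma = 2(5n - h)$.

The values $h = 1$ and $h = 3$ are impossible. This leaves $h = 0, 2, 4, 6, 8$, each of which requires $\lambda = 0$ and occurs precisely when $ng$ is a sum of $h/2$ elements of $Z'$. (The level allows this, as $n \ge 2$.) By Lemma~\ref{l:sums}(b), the values $0$, $2$ and $4$ never occur, $6$ occurs if and only if $n \in E$, and $8$ always occurs.
\end{proof}

\begin{remark}\label{r:algorithm}
Delta sets in finitely generated semigroups can be computed \cite[Section~4]{oneill}. By contrast, if $E$ is not recursive, then no algorithm computes $\Delta(b^n)$ from $n$ in the ring of Theorem~\ref{t:delta}, although only two answers are possible.
\end{remark}

\section{The catenary degree}\label{s:catenary}

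It remains to treat the catenary degree. In the proof of Theorem~\ref{t:catenary}, the solutions of $P(n,y) = 0$ produce factorizations that short exchanges cannot connect to the rest. The same factorizations raise the maximum length by one.

\begin{thm}\label{t:catenary}
There is a two-dimensional affine $\QQ$-domain with an element $a$ such that, for all $n \ge 2$,
\[
\mathsf M(a^n) = 4n - 3 + \chi_E(n) \qquad \text{and} \qquad \mathsf c(a^n) = 3 + \chi_E(n).
\]
\end{thm}

\begin{proof}
By Theorem~\ref{t:realize}, it suffices to work in $\Gamma(2,Z)$ with $\alpha = (4,g)$. Call a factorization of $n\alpha$ \emph{rigid} if it has no large atom and at most two small atoms. By Lemma~\ref{l:sums}(a), rigid factorizations exist if and only if $n \in E$, and each has exactly two small atoms.

A factorization with $\sigma$ small and $\lambda$ large atoms has length $4n - \sigma - 3\lambda$. So rigid factorizations have length $4n - 2$, and all others have length at most $4n - 3$. If $n \notin E$, then $(4,ng)$ is an atom, and $(4,ng) + (4n-4)\tau$ has length $4n - 3$. This proves the formula for $\mathsf M$.

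We claim that any two factorizations of $n\alpha$ that are not rigid are joined by a $3$-chain. The proof has three steps.

First, suppose a factorization has no large atom and at least three small atoms. Since $\nu(ng) = 0$, the coordinate $\nu$ vanishes on all of its atoms. By Lemma~\ref{l:atoms}(a), we can make the exchange
\[
(2,z_1) + (2,z_2) + (2,z_3) = (4, z_1 + z_2 + z_3 - \zeta) + (2,\zeta),
\]
which creates a large atom.

Second, suppose a factorization has $\lambda$ large atoms with $1 \le \lambda < n$. As $\nu$ is nonnegative on the other atoms, some large atom $(4,z)$ has $\nu(z) \le 0$. The levels of the atoms that are not large add up to at least $4$. If fewer than two of them are small, then $\tau$ occurs at least twice, and we can make the exchange
\[
(4,z) + \tau + \tau = (4, z - \zeta) + (2,\zeta).
\]
After at most two such exchanges, there are two small atoms. By Lemma~\ref{l:atoms}(b), these and one large atom can be exchanged for two large atoms, which increases $\lambda$. Repeating this, we reach a factorization into $n$ large atoms.

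Third, any two factorizations of one element into $k$ large atoms are joined by a $3$-chain. This is clear for $k \le 3$. For $k > 3$, Lemma~\ref{l:atoms}(b) lets us exchange three atoms of the first factorization for one atom of the second and two more large atoms. We then cancel the common atom and induct on $k$. This proves the claim.

If $n \notin E$, the claim gives $\mathsf c(n\alpha) \le 3$. The lengths $n$ and $4n - 3$ both occur, and factorizations of different lengths have distance at least $3$. Thus $\mathsf c(n\alpha) = 3$.

Now suppose $n \in E$, and consider a rigid factorization $(2,z_1) + (2,z_2) + (4n-4)\tau$. The exchange
\[
(2,z_1) + (2,z_2) + \tau + \tau = (4, ng - \zeta) + (2,\zeta)
\]
joins it to a factorization that is not rigid, so $\mathsf c(n\alpha) \le 4$. To finish, we check that exchanging at most three of its atoms always yields another rigid factorization. There are three cases, according to the number of small atoms removed.
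\begin{itemize}
\item If none is removed, the removed atoms add up to $(k,0)$ with $k \le 3$. This element factors uniquely, since $0 \notin Z$.
\item If one is removed, they add up to $(k,z_i)$ with $k \le 4$. This element also factors uniquely, since $(4,z_i)$ is not an atom and $z_i \notin Z + Z$.
\item If both are removed, they add up to $(k,ng)$ with $k \le 5$. Since $(4,ng)$ is not an atom and $ng \notin Z \cup \{0\}$, each factorization of this element has two small atoms and no large one.
\end{itemize}
Hence $\mathsf c(n\alpha) = 4$.
\end{proof}

\begin{example}\label{e:squares}
Theorem~\ref{t:dprm} is not needed to defeat periodicity. Taking $P = m - y^2$ yields an element $a$ for which $\mathsf c(a^n) = 4$ when $n \ge 2$ is a perfect square, and $\mathsf c(a^n) = 3$ for every other $n \ge 2$. With Theorem~\ref{t:dprm}, the squares can be replaced by the primes, or by the indices of the Turing machines that halt.
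\end{example}

\begin{remark}\label{r:open}
Two cases are not decided by our results. Theorem~\ref{t:tame} concerns lengths only, and the congruence argument in Theorem~\ref{t:problems} needs finitely many atoms. In the other direction, Theorems~\ref{t:curve}, \ref{t:delta} and~\ref{t:catenary} make no claim about $\omega$-primality.
\end{remark}

\begin{prob}\label{pb:open}
Decide whether $\mathsf c(a^n)$ is eventually periodic for every element $a$ of an order in a number field, and whether $\omega(a^n)$ is eventually quasilinear for every element $a$ of an affine domain.
\end{prob}

\end{document}
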